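# The difference second main theorem for arbitrary growth and arbitrary targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halburd and Korhonen proved a second main theorem for the difference operator, for meromorphic functions of finite order and small periodic targets. We prove a version with no growth hypothesis, with a bound on the exceptional set that is optimal up to an absolute constant. It gives the exact growth condition under which the original theorem holds, and a defect relation for functions of positive hyper-type. We also remove the periodicity hypothesis. The extension conjectured by Halburd and Korhonen is false. For $q$ arbitrary targets, the best coefficient in the truncated theorem is $(q-1)/2$, except for $q=4$, where it is $4/3$.

## 1. Known and new results

Let $f$ be a transcendental meromorphic function in $\mathbb C$, let $T(r)=T(r,f)$, and fix $c\ne0$. Write $\bar g(z)=g(z+c)$ and $\Delta_cg=\bar g-g$. "Periodic" means $c$-periodic.

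A *target* is $\infty$ or a meromorphic function different from $f$. As usual, $S(r,f)$ denotes a quantity that is $o(T(r))$ outside a set of finite logarithmic measure. A target $a$ is *small* if $T(r,a)=S(r,f)$.

Following [HK], let $N_c(r,a)$ count the common zeros of $f-a$ and $\bar f-\bar a$, each with its multiplicity as a zero of $\Delta_c(f-a)$. For $a=\infty$, use $1/f$ in place of $f-a$. A point where several of the given targets meet is credited to only one of them, as the proof in [HK] tacitly requires. Put
$$\widetilde N_c(r,a)=N\Big(r,\frac1{f-a}\Big)-N_c(r,a),\qquad \Pi_c(a,f)=1-\limsup_{r\to\infty}\frac{\widetilde N_c(r,a)}{T(r)},$$
$$N_{\rm pair}(r,f)=2N(r,f)-N(r,\Delta_cf)+N(r,1/\Delta_cf).$$
If $\nu$ is the divisor of $a$-points of $f$ (see §2), let $N^*(r,a)$ be the counting function of $(\nu(z)-\nu(z+c))^+$. This truncated function counts the $a$-points not followed by an $a$-point at $z+c$. Unlike $\widetilde N_c$, it gives no extra credit for higher-order contact.

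### Previous results

The main theorem of [HK] assumes that $f$ has finite order, that $\Delta_cf\not\equiv0$, and that $a_1,\dots,a_q$ are distinct small periodic targets. Counting $\infty$ among the targets, it states that
$$(q-2)T(r)\le\sum_{j=1}^q\widetilde N_c(r,a_j)+S(r,f).\tag{1}$$
It rests on the logarithmic difference lemma of Halburd–Korhonen and, independently, Chiang–Feng [CF].

The growth hypothesis was weakened to hyper-order less than one in [HKT], and for moving periodic targets in [KLT]. The lemma was extended to $\log T(r)\le r/(\log r)^{2+\alpha}$, $\alpha>0$, in [KTZZ].

The best results I know are those of Zheng and Korhonen [ZK]. Their lemma gives (1) when
$$\log T(r)=o\big(r/(\log r)^{1+\alpha}\big)\quad\text{for some }\alpha>0.$$
With an exceptional set of lower density zero, it applies whenever the lower hyper-type
$$\sigma=\liminf_{r\to\infty}\frac{\log T(r)}r$$
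is zero. All these versions require $\sigma=0$ and periodic targets.

In [HK, §4.2] it is conjectured that $\sum_a\Pi_c(a,f)\le2$ remains true for arbitrary small targets, in analogy with Yamanoi's theorem [Y]. The case of three targets is noted there.

### New results

Let $a_1,\dots,a_q$ be distinct targets, not necessarily small, and put
$$A(r)=\log r+\sum_jT(r,a_j).$$
For $q\ge3$ define
$$\kappa_q=\frac{q-1}2\quad(q\ne4),\qquad \kappa_4=\frac43 .$$

**Theorem 1.** *There is an absolute constant $C$ with the following property. For $f$ of arbitrary growth and $0<\varepsilon\le1$, there is a set $E\subset[1,\infty)$ whose Lebesgue measure satisfies*
$$|E\cap[1,R]|\le \frac{C|c|}{\varepsilon}\log\big(R+T(R)+A(R)\big)\quad\text{for all large }R,\tag{2}$$
*such that the following hold for $r\notin E$.*

*(a) If the targets are periodic and $\Delta_cf\not\equiv0$, then*
$$\sum_j m\Big(r,\frac1{f-a_j}\Big)+N_{\rm pair}(r,f)\le(2+\varepsilon)T(r)+O(A(r)),$$
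$$(q-2-\varepsilon)T(r)\le\sum_j\widetilde N_c(r,a_j)+O(A(r)).$$

*(b) If the targets are arbitrary, $q\ge3$, and no cross-ratio of $f$ with three distinct targets is periodic, then*
$$(1-\varepsilon)\kappa_q\,T(r)\le\sum_jN^*(r,a_j)+O(A(r)).$$

The $O$-constants may depend on everything except $r$. For periodic targets, the hypothesis in (b) just says $\Delta_cf\not\equiv0$. It cannot be omitted, as $c=1$, $f=ze^{2\pi iz}$, $a_j=jz$ shows.

**Theorem 2 (exact growth condition).** *Suppose the targets are small and*
$$\int_1^\infty\frac{\log^+T(r)}{r^2}\,dr<\infty.\tag{3}$$
*Then (a) and (b) hold with $\varepsilon=0$ and error term $S(r,f)$. In particular, (1) holds under the hypotheses of (a).*

*Conversely, let $\varphi>0$ be nondecreasing with $\int_1^\infty\varphi(r)r^{-2}dr=\infty$. Then there is a non-periodic $f$ with $\log T(r)\le\varphi(r)+O(\log^2r)$ for which (1) fails with the targets $1,-1,\infty$.*

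Thus, for nondecreasing $\varphi\ge\log^3r$, the theorem of [HK] holds throughout the class $\log T(r)=O(\varphi(r))$ if and only if $\int^\infty\varphi(r)r^{-2}dr<\infty$. Condition (3) also occurs in Ostrovskii's work on logarithmic derivatives in angles; see [GO].

**Theorem 3 (positive hyper-type).** *Let $\sigma<\infty$ and $\Delta_cf\not\equiv0$. Let the targets be periodic, with $T(r,a_j)=o(T(r))$. Then, with an absolute constant $C'$,*
$$\sum_j\Pi_c(a_j,f)\le2+C'\big(e^{\sigma|c|}-1\big).$$
*For every rational $b>1$ there is an example with constant targets, $e^{\sigma|c|}=b$, and $\sum_j\Pi_c(a_j,f)\ge2+(e^{\sigma|c|}-1)$. These examples also show that (2) is optimal up to the value of $C$.*

In particular, the difference Picard theorem of [HK] holds whenever $\sigma|c|<\log(1+1/C')$. I do not determine the best values of $C$ and $C'$.

**Theorem 4 (sharpness for arbitrary targets).** *Let $c=1$. For every $q\ge3$ there are an $f$ of finite order and small targets satisfying the hypothesis of (b) such that*
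$$\sum_jN^*(r,a_j)\le(\kappa_q+o(1))T(r).$$
*Moreover, $f=ze^{2\pi iz}+e^{-2\pi iz}$ satisfies $\Pi_c(tz+1/t,f)\ge1/2$ for every $t\ne0$, and no cross-ratio of $f$ with three of these targets is periodic. So the conjecture of [HK, §4.2] is false even under this nondegeneracy hypothesis.*

## 2. Preliminaries

By rescaling, assume $c=1$. The letter $C$ denotes absolute constants, $\mathcal M_r$ is the mean over $|z|=r$, and $\mathbb D_r=\{|z|<r\}$. Put $\bar T(r)=T(r,\bar f)$.

Write $g=g_1/g_0$ with $g_0,g_1$ entire and without common zeros, and let
$$\mu_g=\frac1{4\pi}\nabla^2\log(|g_0|^2+|g_1|^2).$$
We use the Ahlfors–Shimizu characteristic $T(r,g)=\int\log^+(r/|\zeta|)\,d\mu_g(\zeta)$, which differs from Nevanlinna's by $O(1)$.

For $g\not\equiv h$, let $\nu_{g,h}$ be the zero divisor of $g_0h_1-g_1h_0$, and let $N(r;g,h)$ be its counting function. The divisor of $a$-points of $f$ is $\nu_{f,a}$. For $a\not\equiv\infty$ it exceeds the zero divisor of $f-a$ by at most twice the pole divisor of $a$.

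Let $\lambda_{g,h}=-\log[g,h]\ge0$, where $[\cdot,\cdot]\le1$ is the chordal distance. The Poincaré–Lelong formula and the first main theorem give
$$\nabla^2\lambda_{g,h}=2\pi(\mu_g+\mu_h-\nu_{g,h}),\qquad \mathcal M_r\lambda_{g,h}+N(r;g,h)=T(r,g)+T(r,h)+O(1).\tag{4}$$
These objects are invariant under rotations of the sphere. For finite $a$ we have the elementary inequality
$$\lambda_{g,a}\le\log^+\frac1{|g-a|}+2\log^+|a|+\log4.\tag{5}$$

Put $\lambda_j=\lambda_{f,a_j}$ and $\eta=\log2+\sum_{i<j}\lambda_{a_i,a_j}$. By (4),
$$\mathcal M_r\lambda_j=m\big(r,1/(f-a_j)\big)+O(A),\qquad \mathcal M_r\eta=O(A).$$
The triangle inequality gives
$$\min(\lambda_i,\lambda_j)\le\eta\qquad(i\ne j).\tag{6}$$

We need a weak form of the Osgood–Steinmetz theorem. We recall Steinmetz's argument [S1] in order to exhibit the error term.

**Lemma 5.** *Outside a set $F$ of finite Lebesgue measure, $\sum_j\mathcal M_r\lambda_j\le3T(r)+O(A(r))$.*

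*Proof.* Rotate so that no $a_j$ is $\infty$. Let $\mathcal L_s$ be the complex span of the monomials of degree at most $s$ in the $a_j$. Its dimension grows polynomially in $s$. So for some $s$, the numbers $n=\dim\mathcal L_s$ and $k=\dim\mathcal L_{s+1}$ satisfy $k\le3n/2$.

Take bases $(b_i)$ of $\mathcal L_s$ and $(e_i)$ of $\mathcal L_{s+1}$, and form the Wronskian
$$W=W(e_1,\dots,e_k,b_1f,\dots,b_nf).$$
If $W\equiv0$, then $f\in\mathbb C(a_1,\dots,a_q)$. In that case $T=O(A)$ and the lemma follows from (4).

Otherwise, write $S$ for terms that are $O(A+\log^+T)$ outside a set of finite measure. The Wronskian is homogeneous of degree $n$ in $f$ and its derivatives, and it is unchanged when $f$ is replaced by $f-a_j$. By the lemma on the logarithmic derivative,
$$m(r,W/f^n)=S,\qquad m\big(r,W/(f-a_j)^n\big)=S.$$
The identity $W=f^{n+k}W(e_1/f,\dots,e_k/f,b_1,\dots,b_n)$ gives $N(r,W)\le(n+k)N(r,f)+O(A)$. Hence
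$$n\,\mathcal M_r\max_j\log^+\frac1{|f-a_j|}\le m(r,1/W)+S\le(n+k)T(r)+S.$$
Since $(n+k)/n\le5/2$, the lemma follows from (5) and (6). ∎

## 3. A gradient estimate uniform in $q$

The idea that the disjointness (6) yields bounds independent of $q$ comes from the potential-theoretic method of Eremenko and Sodin [ES]. We implement it by a Calderón–Zygmund stopping argument.

For a square $Q$ of side $s$, let $Q^*$ be the concentric disc of radius $4s$. Let $\tau$ be a locally finite positive measure. Integrals without a specified measure are area integrals.

**Lemma 6.** *Let $v\ge0$ be locally integrable, with $\nabla^2v\le2\pi\tau$. If $Z\subset Q$ and $|Z|\ge|Q|/2$, then*
$$\int_Q|\nabla v|\le C\Big(s\,\tau(Q^*)+\frac1s\int_Zv\Big).$$

*Proof.* Scale so that $s=1$ and $Q^*=\mathbb D_4$. The potential
$$p(z)=\int_{\mathbb D_4}\log\frac8{|z-\zeta|}\,d\tau(\zeta)$$
is nonnegative in $\mathbb D_4$ and satisfies $\int_Q(p+|\nabla p|)\le C\tau(\mathbb D_4)$. The function $w=v+p$ agrees almost everywhere with a nonnegative superharmonic function in $\mathbb D_4$.

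For $z\in Q$, the mean value inequality on the disc of radius $3$ about $z$ gives $\int_{\mathbb D_2}w\le9\pi w(z)$. Therefore $\int_{\mathbb D_2}w\le18\pi\int_Zw$.

Testing against a fixed cutoff function bounds the Riesz mass of $w$ in $\mathbb D_{3/2}$ by $C\int_{\mathbb D_2}w$. In that disc, $w$ is the logarithmic potential of this mass plus a harmonic function, whose $L^1$ norm is therefore also at most $C\int_{\mathbb D_2}w$. Interior gradient estimates give $\int_Q|\nabla w|\le C\int_{\mathbb D_2}w$. Combining these bounds proves the lemma. ∎

**Lemma 7.** *Let $v_1,\dots,v_q\ge0$ satisfy $\nabla^2v_j\le2\pi\tau$, and suppose that $\min(v_i,v_j)\le\eta$ for $i\ne j$. Then*
$$\sum_j\int_Q|\nabla v_j|\le C\Big(s\,\tau(Q^*)+\frac1s\int_Q\Big(\sum_jv_j+q^2\eta\Big)\Big).$$

*Proof.* The sets $G_j=\{v_j>\eta\}$ are disjoint. Say that $j$ *owns* a square if $G_j$ fills more than half of it. A square has at most one owner. If $Q$ has an owner, apply Lemma 6 to that index with $Z=Q$.

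Choose $n$ with $q\le2^n<2q$. For each remaining $j$, subdivide $Q$ dyadically. Stop at a square $P$ if $j$ owns one of its four children, or if $P$ has generation $n$. The stopping squares partition $Q$, and $j$ owns none of them. If $P$ is a stopping square of generation $k$, Lemma 6 with $Z=P\setminus G_j$ gives
$$\int_P|\nabla v_j|\le C\Big(2^{-k}s\,\tau(P^*)+2^ks^{-1}\int_P\eta\Big).$$

A square of generation $k<n$ is a stopping square for at most four indices, and one of generation $n$ for at most $q$. The discs $P^*$ of each generation lie in $Q^*$ and have bounded overlap. So the sum over $j$ and $P$ is at most
$$C\Big(4\sum_{k<n}2^{-k}+q2^{-n}\Big)s\,\tau(Q^*)+Cq2^ns^{-1}\int_Q\eta .$$
This proves the lemma. ∎

## 4. The shift estimate and Theorem 1(a)

Put $D(r)=\sum_j\mathcal M_r|\bar\lambda_j-\lambda_j|$. The next result does not require periodic targets.

**Proposition 8.** *Let $K$ be any sufficiently large constant, let $U=T+KA$, and let $0<\varepsilon\le1$. Put*
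$$D_1(r)=|\bar T(r)-T(r)|+|N(r,\bar f)-N(r,f)|+K\sum_j|T(r,\bar a_j)-T(r,a_j)|.$$
*Then $D(r)+D_1(r)\le\varepsilon U(r)$ outside a set $E$ satisfying (2).*

*Proof.* By Lemma 5 and (4), if $K\ge1$ is large enough, then for all large $t$
$$\mathcal M_t\Big(\sum_j\lambda_j+q^2\eta\Big)\le\begin{cases}3U(t),&t\notin F,\\ qU(t),&t\in F.\end{cases}\tag{7}$$

The function $V(r)=rU(r)$ is increasing and convex for $r\ge2$, because $V'=U+rU'$ is positive and increasing. Define $\rho=\rho(r)$ by
$$V(r+\rho)=2V(r).$$
Then $\rho$ is continuous, $0<\rho<r$, and $U(r+\rho)\le2U(r)$. Let $I=[r,r+\rho/4]$.

Put $\tau=\mu_f+K\sum_j\mu_{a_j}+\nu_{f,\infty}$ and $n(x)=\tau(\{|z|\le x\})$. By (4), $\nabla^2\lambda_j\le2\pi\tau$. For large $x$ we have $\int_2^xn(y)\,dy/y\le3U(x)$. Since $\log\frac{r+\rho}{r+\rho/2}\ge\frac{\rho}{4r}$, it follows that
$$n(r+\rho/2)\le24\,rU(r)/\rho.\tag{8}$$
In Steps 1 and 2, assume that $r$ is large and $\rho\ge100$.

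*Step 1: the term $D$.* Cover the annulus $\Omega=\{r-1\le|z|\le r+\rho/4+1\}$ by the squares $Q$ that meet it in a grid of side $\rho/100$. The discs $Q^*$ have bounded overlap and lie in $\{r-\rho/2\le|z|\le r+\rho/2\}$.

For large $r$ we have $|F\cap[r/2,\infty)|\le1/q$. By (7), the integral of $\sum_j\lambda_j+q^2\eta$ over the larger annulus is then at most $Cr\rho U(r)$. Lemma 7 and (8) give
$$\sum_j\int_\Omega|\nabla\lambda_j|\le CrU(r).$$
Since $\lambda_j\in W^{1,1}_{\rm loc}$, we have $\int_{|z|\in I}|\bar\lambda_j-\lambda_j|\le\int_\Omega|\nabla\lambda_j|$. Thus
$$\int_ID(t)\,dt\le CU(r).\tag{9}$$

*Step 2: the term $D_1$.* Each characteristic or counting function in $D_1(t)$ is the integral of $\log^+(t/|\zeta|)$ against one of the summands of $\tau$, with the usual convention for an atom at $0$. Shifting the function replaces $|\zeta|$ by $|\zeta-1|$.

For $t\ge3$, the disc $|\zeta|\le2$ contributes a constant to each difference. Elsewhere the two kernels differ by at most $2/|\zeta|$, and both vanish when $|\zeta|>t+1$. Integration by parts gives
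$$D_1(t)\le O(1)+\frac{2n(t+1)}{t+1}+2\int_2^{t+1}\frac{n(y)}{y^2}\,dy.$$
For every fixed $X$, the last integral is at most $O_X(1)+3U(t+1)/X$. Using (8), we get, uniformly for $t\in I$,
$$D_1(t)\le\big(C/\rho+o(1)\big)U(r)\qquad(r\to\infty).\tag{10}$$

Let $E=\{t:D(t)+D_1(t)>\varepsilon U(t)\}$. If $\rho$ exceeds a suitable absolute multiple of $1/\varepsilon$, then (10) gives $D_1\le\varepsilon U(r)/2$ on $I$. In that case (9) and Chebyshev's inequality give $|E\cap I|\le C/\varepsilon$. For smaller $\rho$, including $\rho<100$, this bound is trivial. So there is an $r_0$ such that
$$|E\cap I|\le\min(\rho,C/\varepsilon)\qquad\text{for all }r\ge r_0.\tag{11}$$

*Step 3: counting the intervals.* Set $\rho_i=\rho(r_i)$ and $r_{i+1}=r_i+\rho_i/4$. Since $\rho$ is positive and continuous, $r_i\to\infty$.

Write $V(r_{i+1})=(1+x)V(r_i)$. By convexity, the slope of $V$ to the right of $r_i+\rho_i$ is at least $V(r_i)/\rho_i$. Hence $V(r_i+\rho_i+2x\rho_i)\ge2V(r_{i+1})$, and therefore
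$$\rho_{i+1}\le\big(\tfrac34+2x\big)\rho_i\le\tfrac34(1+x)^3\rho_i.$$
It follows that $\rho_i\le\rho_0(3/4)^i\big(V(R)/V(r_0)\big)^3$ whenever $r_i\le R$.

In (11), use the bound $C/\varepsilon$ for the first $C\log V(R)+O(1)$ intervals and the bound $\rho_i$ for the rest. The latter contribute $O(1)$ in total. This proves (2). ∎

**Proof of Theorem 1(a).** Put $\theta_j=\min(\lambda_j,\bar\lambda_j)$. By (6),
$$\sum_{j\in J}\theta_j\le\max_{j\in J}\theta_j+q\eta\qquad\text{for every nonempty }J\subset\{1,\dots,q\}.\tag{12}$$
Since $\bar a_j=a_j$, the triangle inequality gives $\theta_j\le\lambda_{f,\bar f}+\log2$. Also $\lambda_j\le\theta_j+|\bar\lambda_j-\lambda_j|$. Taking means and applying (4) to $f$ and $\bar f$, we obtain
$$\sum_j\mathcal M_r\lambda_j+N(r;f,\bar f)\le T+\bar T+D+O(A).\tag{13}$$

We have $\Delta_cf=(f_0\bar f_1-f_1\bar f_0)/(f_0\bar f_0)$, and similarly for $1/f$. Consequently
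$$N_{\rm pair}(r,f)=N(r;f,\bar f)+N(r,f)-N(r,\bar f),\qquad \sum_jN_c(r,a_j)\le N(r;f,\bar f).\tag{14}$$
Both inequalities in (a) follow from (13), (14), Proposition 8 and the first main theorem. ∎

## 5. Arbitrary targets: Theorem 1(b)

We use auxiliary polynomials vanishing at the points $(a_j,\bar a_j)$. This is a standard device in Diophantine approximation and in the study of shared pairs of values; see [S2].

Rotate the sphere so that no $a_j$ is $\infty$. We keep the notation $\theta_j=\min(\lambda_j,\bar\lambda_j)$. Inequality (12) did not use periodicity.

Consider functions $\psi$ that are continuous off a discrete set and satisfy
$$\psi(z)=\nu(z_0)\log\frac1{|z-z_0|}+O(1)$$
near each point $z_0$. Let $\langle\psi\rangle(r)$ be $\mathcal M_r\psi$ plus the counting function of $\nu$. For $r\ge1$ this operation is linear and preserves pointwise inequalities. By Jensen's formula and (4),
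$$\langle\log|g|\rangle=O(1),\qquad\langle\log^+|g|\rangle=T(r,g)+O(1),\qquad\langle\lambda_{g,h}\rangle=T(r,g)+T(r,h)+O(1).$$
Put $\Theta=\sum_j\langle\theta_j\rangle$. Since $\lambda_j=\theta_j+(\lambda_j-\bar\lambda_j)^+$,
$$qT\le\Theta+\sum_jN^*(r,a_j)+D+O(1).\tag{15}$$

Let $B=A+\sum_jT(r,\bar a_j)$, and let $\mathcal K$ be the field of meromorphic functions $g$ with $T(r,g)=O(B(r))$. A root $g$ of a monic polynomial with coefficients $\gamma_i$ satisfies $\log^+|g|\le\sum_i\log^+|\gamma_i|+\log2$. Hence $\mathcal K$ is algebraically closed in the field of all meromorphic functions.

Let $P_j=(a_j,\bar a_j)\in\mathcal K^2$, and let $\mathfrak m_j=(X-a_j,Y-\bar a_j)\subset\mathcal K[X,Y]$.

**Lemma 9.** *Let $H\in\mathcal K[X,Y]$ have bidegree at most $(m,n)$, and suppose that $\Phi=H(f,\bar f)\not\equiv0$. Suppose that for each $j\in J$ there is an $H_j\in\mathfrak m_j^k$ with $H_j(f,\bar f)=\Phi$. Then*
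$$k\sum_{j\in J}\langle\theta_j\rangle\le mT+n\bar T+O(B).$$

*Proof.* Let $\beta$ denote any constant multiple of a finite sum $1+\sum\log^+|\gamma|$ with $\gamma\in\mathcal K$. Thus $\langle\beta\rangle=O(B)$. Put
$$\ell=m\log^+|f|+n\log^+|\bar f|-\log|\Phi|,\qquad\delta_j=\max(|f-a_j|,|\bar f-\bar a_j|).$$
Then $\ell\ge-\beta$ everywhere. Where $\delta_j<1$, the Taylor expansion of $H_j$ at $P_j$ gives $|\Phi|\le e^\beta\delta_j^k$. So $k\log^+(1/\delta_j)\le\ell+\beta$ everywhere.

By (5), $\theta_j\le\log^+(1/\delta_j)+\beta$. Now (12) gives $k\sum_{j\in J}\theta_j\le\ell+\beta+kq\eta$. Apply $\langle\cdot\rangle$. ∎

We also use the Valiron–Mokhon'ko theorem [M]. If $\Psi$ is a rational function of degree $d$ with meromorphic coefficients $\gamma_i$, then
$$T(r,\Psi(g))=d\,T(r,g)+O\Big(1+\sum_i T(r,\gamma_i)\Big).$$

**Proposition 10.** *Put $b_q=q-\kappa_q$. Under the hypothesis of (b), for every $0<\delta\le1$,*
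$$\Theta\le(b_q+\delta)T+2q|\bar T-T|+O(B).$$

*Proof.* It suffices to prove one of the following two inequalities:
$$\Theta\le(b_q+\delta)\frac{T+\bar T}2+O(B),\tag{16}$$
$$T\le2|\bar T-T|+O(B).\tag{17}$$
Inequality (17) suffices because $\Theta\le qT+O(B)$.

*The cases $q=3,4$.* Equate the cross-ratio of $X,a_1,a_2,a_3$ with that of $Y,\bar a_1,\bar a_2,\bar a_3$, and clear denominators. This gives a polynomial of bidegree at most $(1,1)$ that vanishes at $P_1,P_2,P_3$. By hypothesis it does not vanish at $(f,\bar f)$. Lemma 9 gives
$$\langle\theta_1+\theta_2+\theta_3\rangle\le T+\bar T+O(B).$$
This is (16) with $b_3=2$. For $q=4$, averaging over the four triples gives (16) with $b_4=8/3$.

From now on let $q\ge5$, so that $b_q=(q+1)/2$. If $f$ or $\bar f$ lies in $\mathcal K$, then (17) holds. So assume that both are transcendental over $\mathcal K$.

*A bound in the dependent case.* Suppose that $f$ and $\bar f$ are algebraically dependent over $\mathcal K$. Their ideal of relations is generated by an irreducible polynomial $G$ of bidegree $(d_1,d_2)$, with $d_1,d_2\ge1$. Since $\mathcal K$ has characteristic zero and is algebraically closed in $\mathcal K(f,\bar f)$, the polynomial $G$ is absolutely irreducible.

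Let $m_j\ge0$ be the multiplicity of $G$ at $P_j$. Put $M=\sum_j m_j$ and $d=(d_1+d_2)/2$. For large $k$,
$$\dim\mathcal K[X,Y]/(\mathfrak m_j^k+(G))=\binom{k+1}2-\binom{k-m_j+1}2\le km_j.$$
For $n\ge\max(d_1,d_2)$, the polynomials of bidegree at most $(n,n)$, taken modulo $G$, form a space of dimension $2d(n+1)-d_1d_2$.

So for some $n=kM/(2d)+O(1)$ there is an $H\notin(G)$ of bidegree at most $(n,n)$ that lies in every $\mathfrak m_j^k+(G)$. Lemma 9 with $k$ large gives
$$\Theta\le\Big(\frac Md+\delta\Big)\frac{T+\bar T}2+O(B).\tag{18}$$

If $d=1$, then $\bar f=\Lambda(f)$ for a Möbius map $\Lambda$ over $\mathcal K$. If three of the $P_j$ lay on its graph, the corresponding cross-ratio would be periodic. Hence $M\le2$, and (18) gives (16).

If $d=3/2$, then one of $f,\bar f$ is a rational function of degree two in the other over $\mathcal K$. The Valiron–Mokhon'ko theorem gives (17).

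It remains to treat the situation where either $d\ge2$ or $f,\bar f$ are algebraically independent over $\mathcal K$.

*The case $q=5$.* There are nonzero polynomials of bidegrees at most $(1,2)$ and $(2,1)$ that vanish at all five $P_j$. Neither vanishes at $(f,\bar f)$. Averaging the two bounds from Lemma 9 gives (16) with $b_5=3$.

*The independent case with $q\ge6$.* Membership in every $\mathfrak m_j^k$ imposes at most $qk(k+1)/2$ linear conditions. So a nonzero polynomial of bidegree at most $(n,n)$ satisfies them for some $n=k\sqrt{q/2}+O(1)$. Since $\sqrt{2q}\le(q+1)/2$, Lemma 9 with $k$ large gives (16).

*The dependent case with $q\ge6$ and $d\ge2$.* By (18), it suffices to show that $M\le M_0:=d(q+1)/2$. The genus formula for an irreducible curve in $\mathbb P^1\times\mathbb P^1$ gives
$$\sum_j\frac{m_j(m_j-1)}2\le(d_1-1)(d_2-1)\le(d-1)^2.\tag{19}$$
Since $m_j\le1+m_j(m_j-1)/2$, we get $M\le q+\lfloor(d-1)^2\rfloor$. For $d=2,\frac52,3,\frac72$ this bound is $q+1$, $q+2$, $q+4$, $q+6$ respectively. Each is at most $M_0$.

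For $d\ge4$, (19) and the Cauchy–Schwarz inequality give $M^2/q-M\le2(d-1)^2$. On the other hand,
$$\frac{M_0^2}q-M_0>\frac d4\big((d-2)q+2d-2\big)\ge2d^2-\frac72d\ge2(d-1)^2.$$
The function $x^2/q-x$ increases for $x\ge q/2$, so $M<M_0$. ∎

**Proof of Theorem 1(b).** Apply Proposition 10 with $\delta=\varepsilon/2$. Then apply Proposition 8 with $\varepsilon/12$ in place of $\varepsilon$, and with $K$ larger than the constant in the term $O(B)$. We have
$$KB\le2KA+K\sum_j|T(r,\bar a_j)-T(r,a_j)|.$$
Therefore (15) gives, for $r\notin E$,
$$\begin{aligned}\kappa_qT&\le\sum_jN^*(r,a_j)+\frac\varepsilon2T+2q(D+D_1)+O(A)\\&\le\sum_jN^*(r,a_j)+\Big(\frac12+\frac q6\Big)\varepsilon T+O(A).\end{aligned}$$
Since $\kappa_q\ge\max(1,q/3)$, we have $\frac12+\frac q6\le\kappa_q$. ∎

## 6. Proof of Theorem 2

**Sufficiency.** The targets are small and $f$ is transcendental, so $A=S(r,f)$. For large $R$, the interval $[R,2R]$ is not contained in the associated exceptional set. Hence $A(R)\le T(2R)$. By (2), (3) and Fubini's theorem,
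$$\int_E\frac{dr}r=\int_1^\infty\frac{|E\cap[1,R]|}{R^2}\,dR<\infty.$$

Apply Theorem 1 with $\varepsilon=1/k$. The desired inequalities then hold with error at most $(q+1)T(r)/k$ outside a set $E_k$ of finite logarithmic measure. Choose $t_k\uparrow\infty$ so that $E_k\cap[t_k,\infty)$ has logarithmic measure less than $2^{-k}$. The error is $o(T(r))$ outside $\bigcup_k\big(E_k\cap[t_k,\infty)\big)$.

**Necessity.** Put $R_k=2^k$ and $m_1=1$. For $k\ge2$ put
$$L_k=\min\Big\{\frac{R_k}{100},\frac{\varphi(R_{k-1})-\varphi(R_{k-2})}\pi\Big\},\qquad m_k=m_{k-1}R_k^3\lceil e^{\pi L_k}\rceil.$$
The hypothesis gives $\sum_k\varphi(R_k)/R_k=\infty$. Writing $\varphi(R_k)$ as a sum of increments shows that $\sum_k L_k/R_k=\infty$. Also
$$\log m_k\le\min\{\varphi(R_{k-1}),\pi R_k/50\}+O(k^2).\tag{20}$$
Define
$$x_k(z)=e^{-i\pi z-\pi R_k},\qquad h_k=\frac{1+x_k}{1-x_k},\qquad f=\prod_{k\ge1}h_k^{m_k}.$$

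If $|z|\le R_k$ and $l>k$, then $|x_l|\le e^{-\pi R_l/2}$. By (20) the product converges, and $\sum_{l>k}m_l|\log h_l|=O(1)$ on that disc, uniformly in $k$.

The function $f$ has infinitely many poles and satisfies $\bar f=1/f$. Thus $\Delta_cf=(1-f^2)/f\not\equiv0$, and
$$\widetilde N_c(r,1)=\widetilde N_c(r,-1)=0.$$

We have $T(r,h_l^{\pm1})\le r+O(1)$ uniformly in $l$. So $T(r)=O(R_km_k)$ for $R_{k-1}\le r\le R_k$. By (20), $\log T(r)\le\varphi(r)+O(\log^2r)$.

Now let $r\in J_k=[R_k-L_k-1,R_k-1]$. Then $h_k$ is holomorphic on $|z|\le r$. Poisson's inequality at the point $i(r-1)$ gives
$$2r\,m(r,h_k)\ge\log h_k(i(r-1))\ge2e^{-\pi(L_k+2)}.$$
Hence $m(r,h_k^{m_k})\ge e^{-2\pi}m_{k-1}R_k^2$. The product of all the other factors, and its reciprocal, have characteristic $O(m_{k-1}R_k)$ at $r$.

It follows that $N(r,f)=o(T(r))$ on $\bigcup_kJ_k$. This set has infinite logarithmic measure, so (1) fails for the targets $1,-1,\infty$. ∎

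## 7. Proof of Theorem 3

Recall that $c=1$. Here $A=o(T)$. Let $C$ be the constant in (2).

Suppose first that $C\sigma<1$, and take $C\sigma<\varepsilon\le1$. By (2), $E$ has lower density less than one, so its complement is unbounded. Theorem 1(a) gives $\sum_j\Pi_c(a_j,f)\le2+\varepsilon$. Letting $\varepsilon\downarrow C\sigma$ yields the bound $2+C\sigma\le2+C(e^\sigma-1)$.

Suppose next that $C\sigma\ge1$. We use the classical inequality $\bar T(r)\le(1+o(1))T(r+1)$, valid for every nonconstant meromorphic function [GO; see also KTZZ, §3]. Together with Lemma 5, (4) and (14), it gives
$$qT(r)-\sum_j\widetilde N_c(r,a_j)\le(4+o(1))T(r)+(1+o(1))T(r+1)\qquad(r\notin F).$$
Since $|F|<\infty$, some progression $t+\mathbb N$ meets $F$ in a finite set. Along it, $\liminf T(r+1)/T(r)\le e^\sigma$, by the definition of $\sigma$ and the monotonicity of $T$. Therefore
$$\sum_j\Pi_c(a_j,f)\le4+e^\sigma\le2+(3C+1)(e^\sigma-1).$$

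**Examples.** We adapt the example $\exp(\exp z)$ of [HK]. Let $b=m/n>1$ in lowest terms, and put $g=\exp(b^z)$ and $f=g^n$. Then $\bar f=g^m$ and $\log T(r)\sim r\log b$. The values $0$ and $\infty$ are omitted.

For each $\omega$ with $\omega^{m-n}=1$ there is a $\zeta$ with $\zeta^{m-n}=1$ and $\zeta^n=\omega$. At every $\zeta$-point of $g$ we have $f=\bar f=\omega$.

The classical second main theorem for $g$ has remainder $O(\log T(r+1,g)+\log r)=O(r)$ for all large $r$. So $N(r,1/(g-\zeta))\sim T(r,g)\sim T(r)/n$, and $\Pi_c(\omega,f)\ge1/n$. The sum over $0$, $\infty$ and the $m-n$ values $\omega$ is at least
$$2+\frac{m-n}n=2+(b-1).$$

Finally, take $b\le2$ and $\varepsilon=(b-1)/2$. The second inequality of Theorem 1(a) then fails for every large $r$, so $|E\cap[1,R]|\sim R$. The right side of (2) is at most $(2C+o(1))R$. Thus (2) is optimal up to an absolute factor, for arbitrarily small $\varepsilon$. ∎

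## 8. Proof of Theorem 4

**The counterexample, and the case $q\ne4$.** Let $p=e^{2\pi iz}$, $f=zp+1/p$, and $a_t=tz+1/t$ for $t\ne0$. Then $T(r)=4r+O(\log r)$, and
$$f-a_t=\frac{(p-t)(tzp-1)}{tp},\qquad\Delta_c(f-a_t)=p-t.$$
Thus $N_c(r,a_t)=2r+O(\log r)$, which gives $\Pi_c(a_t,f)\ge1/2$.

The zero divisor of $p-t$ is periodic, so
$$N^*(r,a_t)\le N\big(r,1/(tzp-1)\big)\le2r+O(\log r).$$
Also $N^*(r,\infty)=0$. Taking $\infty$ and any $q-1$ of the $a_t$ as targets, we obtain
$$\sum_jN^*(r,a_j)\le\Big(\frac{q-1}2+o(1)\Big)T(r).$$

If one of the cross-ratios were periodic, then $\bar f=\Lambda(f)$ for a Möbius map $\Lambda$ over $\mathbb C(z)$. Since $p$ is transcendental over $\mathbb C(z)$, we would have
$$(z+1)X+1/X=\Lambda(zX+1/X)$$
identically in $X$. This is impossible, because the critical points of the two sides are given by $X^2=1/(z+1)$ and $X^2=1/z$.

**The case $q=4$.** Up to composition with a Möbius map, there are two cubic rational maps with four given generic critical points (L. Goldberg [G]). The idea is to let the shift interchange them.

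Put $w=\sqrt3\tan(\pi z/2)$, so that $\bar w=-3/w$, and let
$$\Psi_w(X)=\frac{X^2(2X+w-3)}{2wX-w-1}.$$
Direct computation shows that $\Psi_w$ fixes $0,1,\infty$. Its critical points are $0,1,\infty$ and
$$s=-\frac{(w-3)(w+1)}{4w}=\frac{2-w-\bar w}4.$$
So all four critical points are periodic. Take as targets the four critical values
$$0,\qquad1,\qquad\infty,\qquad\Psi_w(s)=-\frac{(w-3)^3(w+1)}{16w^3}.$$

Let $\wp$ be the Weierstrass function with periods $1$ and $i$, and put $f=\Psi_w(\wp)$. Elements of $\mathbb C(w)$ have characteristic $O(r)$, while $T(r,\wp)\asymp r^2$. Hence $T(r)=3T(r,\wp)+O(r)$, and the targets are small.

The fibre of $\Psi_w$ over each target $a$ consists of a periodic double point $x$ and a simple point $y\in\mathbb C(w)$. Therefore
$$\nu_{f,a}=2\nu_{\wp,x}+\nu_{\wp,y}+\nu'.$$
Here $|\nu'|$ is bounded by a multiple of the zero and pole divisors of finitely many elements of $\mathbb C(w)$. These are the nonzero coefficients involved and the resultant of the numerator and denominator of $\Psi_w$. So $|\nu'|$ and its shift have counting function $O(r)$.

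The divisor $\nu_{\wp,x}$ is periodic, so
$$N^*(r,a)\le N(r;\wp,y)+O(r)\le T(r,\wp)+O(r).$$
Summing over the four targets gives $\sum_jN^*(r,a_j)\le(4/3+o(1))T(r)$.

Finally, $\wp$ is transcendental over $\mathbb C(w)$. A periodic cross-ratio would therefore give $\Psi_{\bar w}=\Lambda\circ\Psi_w$ for a Möbius map $\Lambda$ over $\mathbb C(w)$. Evaluating at $0,1,\infty$ shows that $\Lambda$ is the identity. Comparing zeros then gives $\bar w=w$, which is false. ∎
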